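\documentclass[12pt,a4paper]{scrartcl}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[english]{babel}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Sb}{\mathbb{S}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\Newt}{\operatorname{Newt}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\title{On maximal Garsia entropy and digit codings of Haar measure for polynomials in several variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
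\maketitle

\begin{abstract}
We consider the random polynomial $\sum_n \xi_n x^n$ modulo an integer Laurent polynomial $f$ in $d$ variables, where the digits $\xi_n$ are independent with a common law $\nu$ on $\Z$. Its entropy per digit is at most the logarithmic Mahler measure of $f$. Equality is tied to the coding of algebraic $\Z^d$-actions, because it makes Haar measure a moving average of the digits. Such codings are known to exist when a dominant coefficient of $f$ is in an extreme position.

In this paper, we prove the converse for every atoral $f$, and so for every expansive principal $\Z^d$-action: some finitely supported $\nu$ attains equality if and only if the Mahler measure of $f$ is the modulus of a coefficient at a vertex of its Newton polytope. We show that the obstruction to coding persists for unbounded digits precisely up to Carleman's moment condition. Lastly, we determine over all countable groups which positively lopsided elements and harmonic models with square-summable inverse admit a coding by finitely many integer digits.
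\end{abstract}

\tableofcontents

\section{Introduction}
\subsection{Motivation}
\paragraph{Problem statement}
Let $R:=\Z[x_1^{\pm1},\dots,x_d^{\pm1}]$, let $f=\sum_n f_nx^n\in R$ be non-zero and let $\nu$ be a finitely supported probability measure on $\Z$. Take independent digits $\xi_n\sim\nu$, $n\in\Z^d$, and put
\[
S_N:=\sum_{n\in\{0,\dots,N-1\}^d}\xi_nx^n \bmod f,\qquad h_f(\nu):=\lim_{N\to\infty}\frac{H(S_N)}{N^d}.
\]
Here $H$ is the Shannon entropy, and the limit exists by sub-additivity over boxes. If $d=1$ and $f$ is the minimal polynomial of $\lambda$, this is the entropy introduced by Garsia \cite{garsia} for the self-similar measure with ratio $\lambda$. We call it the \textit{Garsia entropy} for every $d$.

It is to be compared with the \textit{Mahler measure}
\[
M(f):=\exp m(f),\qquad m(f):=\int_{\Sb^d}\log|f(\zeta)|\,d\zeta,
\]
where $\Sb\subset\C$ is the unit circle. For the polynomials studied here one has $h_f(\nu)\le m(f)$ (Theorem \ref{thm:vanish}), and we speak of \textit{maximal entropy} in the case of equality. The problem is to decide for which $f$ some choice of digits has maximal entropy.

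\paragraph{The role of maximal entropy in the coding of algebraic actions}
Let $\T:=\R/\Z$. The shift on the compact group
\[
X_f:=\{y\in\T^{\Z^d}: f*y=0\}
\]
is the \textit{principal algebraic action} of $f$. Its entropy is $m(f)$, by a theorem of Lind, Schmidt and Ward \cite{lsw}. The action is expansive when $f$ has no zero on $\Sb^d$. Then $1/f$ has summable Fourier coefficients, and the \textit{homoclinic map}
\[
\xi\mapsto (1/f)*\xi \bmod 1
\]
sends bounded integer sequences to $X_f$. Digits of maximal entropy are sent to Haar measure. So the problem above is also the problem of when Haar measure can be written down as a moving average of independent digits. Expansive principal $\Z^d$-actions are always isomorphic to Bernoulli shifts \cite{rs}, but that theorem does not provide a formula of this kind.

\paragraph{Known results about digit codings}
Einsiedler and Schmidt \cite{es} obtained such a coding for $3-x_1-x_2$. Lind and Schmidt \cite{ls} carried this example over to free groups, where it gives an isomorphism with a Bernoulli shift. Hayes \cite{hayes} showed that suitable digits are sent to Haar measure for lopsided elements and for many harmonic models, as long as the dominant term is extreme for an invariant partial order on the acting group. Here, \textit{lopsided} means that one coefficient is larger in modulus than the sum of the moduli of the others. Li and Liu \cite{liliu} proved that many of these codings are isomorphisms.

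All of these constructions use an extreme dominant term. Lind and Schmidt \cite[Section 8]{ls} point out that their construction breaks down without one, by the example $3-x-x^{-1}$. This leaves open whether other digits could succeed, and for which $f$.

In one variable the answer is known for irreducible $f$ without roots on $\Sb$. Following the work of Erd\H os \cite{erdos}, Garsia \cite{garsia} and Breuillard and Varj\'u \cite{bv} on two digits, Streck \cite{streck} proved that maximal entropy can occur if and only if all roots of $f$ lie on the same side of the unit circle. His proof rests on the irrationality of certain sums of Galois conjugates. In several variables this mechanism is not available: all coefficients of $1/f$ can be rational in cases where no coding exists (Example \ref{ex:rational}). We know of no earlier classification for $d\ge2$.

\paragraph{Contribution of this paper}
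We solve the problem in every dimension for all \textit{atoral} polynomials. By Lind, Schmidt and Verbitskiy \cite{lsv}, an irreducible polynomial is atoral exactly when $X_f$ has a non-zero summable homoclinic point, so this is the natural range for homoclinic codings. It includes all expansive actions, as well as non-expansive examples such as $1+x_1+x_2$ and the discrete Laplacian in dimension $d\ge2$.

The proof uses no arithmetic information about the coefficients of $1/f$. It depends only on where they are non-zero. We arrange translates of a homoclinic point in closed cycles, so that the tails of some translates move the large coordinates of the others off the zeros of $\widehat\nu$. Such an arrangement exists unless the support of the homoclinic point has an extreme point, and an extreme point determines the Mahler measure.

We do not treat toral polynomials. In one variable these include the minimal polynomials of Salem numbers; see \cite{cfmz} for recent progress in degree four. For non-abelian groups, our result is restricted to the elements in Theorem \ref{thm:groups}.

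\subsection{Results}
Let $U(f):=\{\zeta\in\Sb^d:f(\zeta)=0\}$. Following \cite{lsv}, we call $f$ \textit{atoral} if for each irreducible factor $p$ of $f$ some $q\in R\setminus(p)$ vanishes on $U(p)$. This is equivalent to $\dim U(f)\le d-2$, which for $d=1$ means that $U(f)$ is empty. The \textit{Newton polytope} $\Newt(f)$ is the convex hull of $\supp f=\{n:f_n\ne0\}$. A \textit{vertex coefficient} of $f$ is a coefficient $f_\kappa$ with $\kappa$ a vertex of $\Newt(f)$.

Our main result rules out maximal entropy.

\begin{theorem}\label{thm:main}
Let $f\in R$ be non-zero and atoral. Suppose that $M(f)$ is not the modulus of a vertex coefficient of $f$. Then $h_f(\nu)<m(f)$ for every finitely supported probability measure $\nu$ on $\Z$.
\end{theorem}

In particular, maximal entropy is impossible if $M(f)$ is not an integer. In the remaining case it is attained by the usual digits, by the leading-term argument which also underlies \cite{ls} and \cite{hayes}.

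\begin{prop}\label{prop:positive}
Let $f\in R$ be non-zero, let $f_\kappa$ be a vertex coefficient and let $\nu$ be uniform on $\{0,\dots,|f_\kappa|-1\}$. Then $h_f(\nu)=\log|f_\kappa|$.
\end{prop}

\begin{example}\label{ex:rational}
The polynomials $1+x_1+x_2$ and $2d-\sum_i(x_i+x_i^{-1})$, $d\ge2$, are atoral. They have positive logarithmic Mahler measure and all their vertex coefficients are $\pm1$, so neither admits maximal entropy. The non-expansive polynomial $2-x_1-x_2$ does, with digits $\{0,1\}$.

The irreducible polynomials
\[
8-4x_1+x_2\qquad\text{and}\qquad 10-4x_1-4x_1^{-1}+x_2=2(2-x_1)(2-x_1^{-1})+x_2
\]
have no zeros on $\Sb^2$, and both have Mahler measure $8$ by Jensen's formula. Expanding in powers of $x_2$ shows that in both cases all Fourier coefficients of $1/f$ are rational. The first polynomial admits maximal entropy. The second does not, since its vertex coefficients are $-4,-4,1$.
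\end{example}

Our second result concerns an arbitrary countable group $\Gamma$. Let
\begin{equation}\label{eq:lopsided}
f=M-\sum_{s\in I}a_ss\in\Z\Gamma,\qquad w:=\sum_{j\ge0}M^{-j-1}\Big(\sum_{s\in I}a_ss\Big)^j,
\end{equation}
where $I\subset\Gamma\setminus\{1\}$ is finite, $M$ and the $a_s$ are positive integers and $\sum a_s\le M$. Assume that $w\in\ell^2(\Gamma)$. This is automatic if $\sum a_s<M$. When $\sum a_s=M$, the action on the dual group $X_f$ of $\Z\Gamma/\Z\Gamma f$ is called a \textit{harmonic model}. For a finitely supported $\nu$ on $\Z$ of mean zero, Hayes \cite{hayes,hayesmax} defines the image $\mu_\nu$ of $\nu^{\otimes\Gamma}$ in $X_f$ under the homoclinic map.

\begin{theorem}\label{thm:groups}
Let $f$ be as in \eqref{eq:lopsided} with $w\in\ell^2(\Gamma)$, and let $P$ be the monoid generated by $I$. There is a finitely supported $\nu$ on $\Z$ of mean zero for which $\mu_\nu$ is Haar measure if and only if the group $P\cap P^{-1}$ is finite.
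\end{theorem}

The existence of $\nu$ when $P\cap P^{-1}=\{1\}$ is the case treated by Hayes. For torsion-free $\Gamma$, the theorem thus says that his order hypothesis is necessary for these $f$, whatever the digits.

\subsection{A formulation on the dual group}
We now return to $\Z^d$ and state Theorem \ref{thm:main} in the form in which we prove it. Elements of $R$ are identified with finitely supported integer sequences, so that multiplication is convolution.

\begin{definition}
Let $J$ be the ideal of all $g\in R$ for which $f*w=g$ has a solution $w\in\ell^1(\Z^d,\R)$. The solution is unique because $f\neq0$ almost everywhere on $\Sb^d$, and we denote it by $g/f$. Let $X$ be the dual group of the $R$-module $J/(f)$, with its natural $\Z^d$-action. For a probability measure $\nu$ on $\Z$ with finite first moment, let $\mu_\nu$ be the law of the random element
\[
g\mapsto\sum_{n\in\Z^d}(g/f)_n\,\xi_{-n}\bmod1
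\]
of $X$. It is an invariant probability measure.
\end{definition}

If $U(f)$ is empty, then $J=R$ and $X$ is identified with $X_f$. In this case $\mu_\nu$ is the law of $(1/f)*\xi \bmod 1$. We write $\widehat\nu(t):=\EE[\exp(2\pi it\xi_0)]$ and
\[
E_\nu:=\{t\in\T:\widehat\nu(t)=0\}.
\]

\begin{theorem}\label{thm:general}
Let $f\in R$ be non-zero and atoral, and suppose that $M(f)$ is not the modulus of a vertex coefficient. If $\nu$ has finite first moment and $E_\nu$ is finite, then $\mu_\nu$ is not the Haar measure of $X$.
\end{theorem}

This allows unbounded digits, and we can say exactly how large they may be. We say that $\nu$ satisfies \textit{Carleman's condition} if all its moments are finite and $\sum_{k\ge1}(\EE|\xi_0|^k)^{-1/k}=\infty$. This holds for example if $\nu$ has an exponential moment.

\begin{theorem}\label{thm:tails}
Let $f$ be as in Theorem \ref{thm:general}.
\begin{enumerate}
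\item If $\nu$ satisfies Carleman's condition, then $\mu_\nu$ is not Haar measure.
\item Let $(L_k)_{k\ge0}$ be a positive log-convex sequence with $L_0=1$ and $\sum_{k\ge1} L_k^{-1/k}<\infty$. There are a probability measure $\nu$ on $\Z$ and a constant $C$ such that $\EE|\xi_0|^k\le C^{k+1}L_k$ for all $k$ and $\mu_\nu$ is Haar measure.
\end{enumerate}
\end{theorem}

Taken together, the results give the following classification.

\begin{corollary}\label{cor:equiv}
For a non-zero atoral $f\in R$, the following are equivalent:
\begin{enumerate}
\item Some finitely supported $\nu$ has $h_f(\nu)=m(f)$.
\item For some finitely supported $\nu$, the measure $\mu_\nu$ is Haar measure.
\item For some $\nu$ satisfying Carleman's condition, the measure $\mu_\nu$ is Haar measure.
\item $M(f)$ is the modulus of a vertex coefficient of $f$.
\end{enumerate}
If they hold, the uniform measure on $\{0,\dots,M(f)-1\}$ has all the properties in 1.--3.
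\end{corollary}
\begin{proof}
Proposition \ref{prop:positive} gives $4.\Rightarrow1.$ with the uniform measure. Theorem \ref{thm:vanish} below gives $1.\Rightarrow2.$ with the same $\nu$. The step $2.\Rightarrow3.$ is trivial, and $3.\Rightarrow4.$ is the first part of Theorem \ref{thm:tails}.
\end{proof}

\subsection{Organization of this paper}
Section \ref{sec:notation} collects standard facts and constructs the homoclinic point we work with. In Section \ref{sec:strategy}, we translate maximal entropy into a statement about the coefficients of $g/f$ and prove Proposition \ref{prop:positive}. Theorems \ref{thm:main} and \ref{thm:general} are proved in Section \ref{sec:main}, up to a statement about Mahler measures which is the subject of Section \ref{sec:extreme}. Theorem \ref{thm:tails} is proved in Section \ref{sec:tails} and Theorem \ref{thm:groups} in Section \ref{sec:groups}.

\section{The Mahler measure, multipliers and other notation}\label{sec:notation}
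We write $\|t\|$ for the distance from $t$ to $\Z$, $\|f\|_1$ for $\sum_n|f_n|$, and $B_\rho$ for the set of points of $\Z^d$ of Euclidean norm at most $\rho$. A real number is said to lie in $E\subset\T$ if its class does. An \textit{extreme point} of a set $\Sigma\subset\Z^d$ is a point of $\Sigma$ which is not a convex combination of other points of $\Sigma$.

We need two facts about a non-zero Laurent polynomial $f$ with complex coefficients. The first is that
\begin{equation}\label{eq:vertex}
m(f)\ge\log|f_\kappa|\qquad\text{for every vertex $\kappa$ of }\Newt(f).
\end{equation}
To see this, choose $\theta\in\Z^d$ such that $\langle\theta,\cdot\rangle$ is maximal on $\Newt(f)$ only at $\kappa$. Then apply Jensen's formula to $z\mapsto f(\zeta_1z^{\theta_1},\dots,\zeta_dz^{\theta_d})$ and average over $\zeta\in\Sb^d$. The second is that the \textit{Ronkin function}
\[
N_f(r):=\int_{\Sb^d}\log|f(\zeta_1e^{r_1},\dots,\zeta_de^{r_d})|\,d\zeta
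\]
is convex on $\R^d$ \cite{pr}. In particular, it is continuous.

From dynamics we use the following result. A \textit{generalized cyclotomic polynomial} is one of the form $\pm x^a\Phi(x^b)$, with $\Phi$ cyclotomic and $b\ne0$. It vanishes on a $(d-1)$-dimensional subset of $\Sb^d$, so it cannot divide an atoral polynomial.

\begin{theorem}[\cite{lsw}, Theorems 3.1, 6.5 and 6.14]\label{thm:lsw}
For non-zero $f\in R$, the action on the dual group of $R/(f)$ has topological entropy $m(f)$. It has completely positive entropy if no generalized cyclotomic polynomial divides $f$. For an algebraic $\Z^d$-action with finite and completely positive entropy, Haar measure is the unique measure of maximal entropy.
\end{theorem}

Our group $X$ is a quotient of the dual of $R/(f)$. So for atoral $f$, it has entropy at most $m(f)$ and Haar measure is its only measure of maximal entropy.

The next lemma is the usual separation property of homoclinic points.

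\begin{lemma}\label{lem:gap}
If $g\in J\setminus(f)$, then $\|(g/f)_n\|\ge1/\|f\|_1$ for some $n$.
\end{lemma}
\begin{proof}
Write $g/f=c+y$, where $c_n$ is an integer closest to $(g/f)_n$. Then $c\in R$, and $f*y=g-fc$ is integer-valued. If $|y_n|<1/\|f\|_1$ for all $n$, every coordinate of $f*y$ has modulus less than one. Hence $g=fc$.
\end{proof}

Elements of $J$ with smooth quotient were constructed in \cite{lsv} from the \L ojasiewicz inequality. We need one which is also supported in a generic hyperplane.

\begin{lemma}\label{lem:multiplier}
Let $f$ be non-zero and atoral and let $k>d$. There are $g\in J$ and a surjective homomorphism $\ell:\Z^d\to\Z$ such that:
\begin{enumerate}
\item $g$ is non-zero and has no irreducible factor in common with $f$.
\item $\ell$ vanishes on $\supp g$ and is non-constant on every edge of $\Newt(f)$.
\item $(g/f)_n=O(|n|^{-k})$.
\end{enumerate}
\end{lemma}
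\begin{proof}
Choose $\ell$ non-constant on the finitely many edges. After a monomial change of variables, $\ell(n)=n_d$. Put $R':=\Z[x_1^{\pm1},\dots,x_{d-1}^{\pm1}]$.

Let $p$ be an irreducible factor of $f$ with at least two terms. Its Newton polytope is a Minkowski summand of $\Newt(f)$, so its edges are parallel to edges of $\Newt(f)$. Therefore $p$ involves at least two different powers of $x_d$. Let $q\notin(p)$ vanish on $U(p)$. By Gauss' lemma, $p$ and $q$ are coprime as Laurent polynomials in $x_d$ over the fraction field of $R'$. Clearing denominators in B\'ezout's identity gives a non-zero $r_p\in R'$ in the ideal $(p,q)$, and $r_p$ vanishes on $U(p)$.

Let $r$ be the product of the $r_p$, divided by its content. Then $r$ vanishes on $U(f)$. It is coprime to $f$, because it is primitive and does not involve $x_d$.

The \L ojasiewicz inequality \cite[Theorem 6.4]{bm} gives $N$ and $C$ with $|r|^N\le C|f|$ on $\Sb^d$. Let $g:=r^j$ with $j=k+N(k+1)+2$. On $\Sb^d\setminus U(f)$, every derivative of $g/f$ of order at most $k$ is
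\[
O\big(|r|^{j-k}|f|^{-k-1}\big)=O(|r|^2).
\]
Since $r$ is Lipschitz and vanishes on $U(f)$, extending $g/f$ by zero gives a $C^k$ function on $\Sb^d$. Its Fourier coefficients are real and $O(|n|^{-k})$, and hence summable.
\end{proof}

\section{The general strategy}\label{sec:strategy}
In this section, we show that maximal entropy forces each non-integer sequence $g/f$ to meet $E_\nu$. For irreducible $f$ in one variable, a statement of this kind is Theorem 3.1 of \cite{streck}, where it is obtained from absolute continuity, with ideas going back to Erd\H os and Garsia. In our setting, uniqueness of the measure of maximal entropy takes the place of absolute continuity.

\begin{theorem}\label{thm:vanish}
Let $f\in R$ be non-zero and atoral.
\begin{enumerate}
\item If $\nu$ has finite first moment, then $\mu_\nu$ is Haar measure if and only if for every $g\in J\setminus(f)$ there is $n$ with $(g/f)_n\in E_\nu$.
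\item If $\nu$ is finitely supported, then $h_f(\nu)\le m(f)$. If equality holds, $\mu_\nu$ is Haar measure.
\end{enumerate}
\end{theorem}
\begin{proof}
The first part is the Fourier criterion used in \cite{hayes} and \cite{ls}. By independence, the Fourier coefficient of $\mu_\nu$ at $g\in J$ is
\[
\prod_{n\in\Z^d}\widehat\nu\big((g/f)_n\big).
\]
As $|\widehat\nu(t)-1|=O(|t|)$ and $g/f$ is summable, the product converges absolutely. So it vanishes if and only if one of its factors does. Haar measure is characterised by the vanishing of all coefficients with $g\notin(f)$.

For the second part, we show that the entropy of $\mu_\nu$ is at least $h_f(\nu)$. Both assertions then follow from the variational principle and the remark after Theorem \ref{thm:lsw}.

Take $g\in J$ coprime to $f$, as in Lemma \ref{lem:multiplier}, and put $w:=g/f$ and $\delta:=1/\|f\|_1$. The process $y:=w*\xi\bmod1$ is a factor of $(X,\mu_\nu)$, since $y_n$ is the value of our random character at $x^{-n}g$. Partition $\T$ into finitely many arcs of length less than $\delta$, and let $Y_n$ be the arc containing $y_n$. Choose an integer $K$ with
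\[
\operatorname{diam}(\supp\nu)\sum_{|n|>K}|w_n|<\delta.
\]
Let $\Lambda:=\{0,\dots,N-1\}^d$ and $\Lambda':=\{-K,\dots,N-1+K\}^d$.

Suppose that two digit sequences agree outside $\Lambda$ and have the same $Y_n$ for all $n\in\Lambda'$. Let $u\in R$ be their difference. Then $\|(u*w)_n\|<\delta$ for $n\in\Lambda'$ by the choice of the arcs, and for $n\notin\Lambda'$ by the choice of $K$. Lemma \ref{lem:gap} gives $ug\in(f)$, and so $u\in(f)$.

Thus $S_N$ is determined by $(Y_n)_{n\in\Lambda'}$ together with the digits outside $\Lambda$. Those digits are independent of $S_N$, so
\[
H\big((Y_n)_{n\in\Lambda'}\big)\ge H\big((Y_n)_{n\in\Lambda'}\mid(\xi_n)_{n\notin\Lambda}\big)\ge H\big(S_N\mid(\xi_n)_{n\notin\Lambda}\big)=H(S_N).
\]
Dividing by $N^d$ and letting $N\to\infty$ finishes the proof.
\end{proof}

The positive result needs none of this.

\begin{proof}[Proof of Proposition \ref{prop:positive}]
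Choose a linear functional which is injective on $\Z^d$ and maximal on $\Newt(f)$ at $\kappa$. With respect to it, the leading coefficient of a non-zero multiple of $f$ is a non-zero multiple of $f_\kappa$. The difference of two digit polynomials has all its coefficients smaller than $|f_\kappa|$ in modulus. So distinct digit polynomials are distinct modulo $f$, and $H(S_N)=N^d\log|f_\kappa|$.
\end{proof}

\section{Proof of Theorems \ref{thm:main} and \ref{thm:general}}\label{sec:main}
By Theorem \ref{thm:vanish}, we have to produce a non-integer sequence $g/f$ which misses a given finite set. We first do this in a special case, in which two translates are enough. It applies for instance to $f=5-\sum_{i=1}^2(x_i+x_i^{-1})$, where all coefficients of $1/f$ are positive. We state it for general groups, since it is needed again in Section \ref{sec:groups}.

\begin{lemma}\label{lem:two}
Let $\Gamma$ be a countable group and let $w:\Gamma\to[0,\infty)$ be non-zero and vanish at infinity. Suppose that $\supp w$ is invariant under left multiplication by an infinite subgroup $G$. Let $E\subset\T$ be finite with $0\notin E$. Then there is $h\in G$ such that $y_n:=w_n+w_{h^{-1}n}$ is never in $E$ and is not always an integer.
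\end{lemma}
\begin{proof}
The values of $w$ accumulate only at $0$, and $0\notin E$. Hence there is $\delta>0$ such that $w_n+t\notin E$ for all $n\in\Gamma$ and all $0<t<\delta$. The set $F:=\{n:w_n\ge\delta\}$ is finite, so we can choose $h\in G\setminus FF^{-1}$.

If $n\notin\supp w$, then $y_n=0$. If $n\in\supp w$, both $w_n$ and $w_{h^{-1}n}$ are positive, and one of them is less than $\delta$. In both cases $y_n\notin E$. Finally, $y$ has infinite support and vanishes at infinity, so it is not integer-valued.
\end{proof}

In general, the support may have large holes and the tails of different translates may cancel. The next proposition, which is the main step of the paper, shows that only extreme points are a real obstacle.

\begin{prop}\label{prop:avoid}
Let $f,g\in R$ be non-zero and let $w$ be a real sequence with $f*w=g$ and $w_n=O(|n|^{-k})$, where $k:=2d^2+2d+1$. Suppose that $\supp w$ has no extreme point. Let $E\subset\T$ be finite with $0\notin E$. Then there is $u\in R$ such that $(u*w)_n$ is never in $E$ and is not always an integer.
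\end{prop}

The complementary statement is proved in Section \ref{sec:extreme}.

\begin{prop}\label{prop:extreme}
Let $f,g\in R$ be non-zero and let $w\in\ell^1(\Z^d,\R)$ satisfy $f*w=g$. Suppose that a surjective homomorphism $\ell:\Z^d\to\Z$ vanishes on $\supp g$ and is non-constant on every edge of $\Newt(f)$. If $\supp w$ has an extreme point, then $M(f)$ is the modulus of a vertex coefficient of $f$.
\end{prop}

\begin{proof}[Proof of Theorems \ref{thm:main} and \ref{thm:general} assuming Propositions \ref{prop:avoid} and \ref{prop:extreme}]
Take $g$ from Lemma \ref{lem:multiplier} with $k=2d^2+2d+1$, and put $w:=g/f$. By Proposition \ref{prop:extreme} and the assumption on $M(f)$, the support of $w$ has no extreme point. Apply Proposition \ref{prop:avoid} with $E=E_\nu$, which does not contain $0$. The sequence $u*w=(ug)/f$ is not integer-valued, so $ug\in J\setminus(f)$. It never meets $E_\nu$, so $\mu_\nu$ is not Haar measure by the first part of Theorem \ref{thm:vanish}. This proves Theorem \ref{thm:general}.

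If $\nu$ is finitely supported, then $\widehat\nu$ is a non-zero trigonometric polynomial and $E_\nu$ is finite. Theorem \ref{thm:main} now follows from the second part of Theorem \ref{thm:vanish}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:avoid}]
Let $\Sigma:=\supp w$ and let $D$ be the diameter of $\supp f$. For a large parameter $\rho$, we split $\Sigma\cap B_\rho$ into its inner and outer parts
\[
S:=\Sigma\cap B_{\rho-D},\qquad Z:=(\Sigma\cap B_\rho)\setminus B_{\rho-D}.
\]
We take $\rho$ so large that $S$ is non-empty. Implied constants below may depend on $f,g,w$ and $E$, but not on $\rho$.

The absence of extreme points is only a qualitative assumption. The first claim uses the equation $f*w=g$ to make it quantitative.

\begin{claim}\label{claim:hull}
If $\rho$ is sufficiently large, then $S\subset\conv(Z)$.
\end{claim}
\begin{proof}
Let $F:=\supp g-\supp f$, which is finite and independent of $\rho$. Each point of $\Sigma\cap F$ is a convex combination of finitely many other points of $\Sigma$. So for large $\rho$, no point of $F$ is a vertex of the polytope $\conv(\Sigma\cap B_\rho)$.

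Suppose that $s\in S$ is a vertex of this polytope. The linear functionals which attain their maximum on the polytope only at $s$ form a non-empty open set. Choose one of them, $\theta$, which is injective on $\supp f$, and let $\kappa$ be the point of $\supp f$ where it is largest. For every other $n\in\supp f$, the point $s+\kappa-n$ lies in $B_\rho$ and satisfies $\theta(s+\kappa-n)>\theta(s)$. It is therefore not in $\Sigma$. Hence
\[
g_{s+\kappa}=\sum_nf_nw_{s+\kappa-n}=f_\kappa w_s\ne0.
\]
This gives $s\in F$, a contradiction. So all vertices of the polytope lie in $Z$, which proves the claim.
\end{proof}

We next choose the set $\Omega$ on which $u$ will be supported. Its defining property is that any position reached by the inner part of one translate of $w$ is also reached by the outer part of another.

\begin{claim}\label{claim:cycles}
There is a finite non-empty set $\Omega\subset\Z^d$ with
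\[
\Omega+S\subset\Omega+Z\qquad\text{and}\qquad|\Omega+S|=O\big(\rho^{d(2d+1)}\big).
\]
\end{claim}
\begin{proof}
Fix $s\in S$. By Claim \ref{claim:hull} and Carath\'eodory's theorem, $s$ is a convex combination with positive weights of affinely independent points $z_0,\dots,z_t\in Z$, where $t\le d$. By Cramer's rule, the weights are of the form $b_i/b$, with positive integers $b_i$ and $b=\sum_i b_i\le t!(2\rho)^t$. Thus
\[
\sum_{i=0}^tb_i(s-z_i)=0.
\]
Consider a walk which starts at $0$ and takes the step $s-z_i$ exactly $b_i$ times for each $i$, in any order. It is closed. Let $\Omega_s$ be the set of points it visits. This set lies in a ball of radius $O(\rho^{d+1})$ about $0$. Every $\omega\in\Omega_s$ has a successor $\omega+s-z_i\in\Omega_s$, so $\Omega_s+s\subset\Omega_s+Z$.

Now let $\Omega$ be the Minkowski sum of the sets $\Omega_s$ over all $s\in S$. Adding the other summands to the inclusion above gives $\Omega+s\subset\Omega+Z$ for each $s\in S$. As $|S|=O(\rho^d)$, the set $\Omega+S$ lies in a ball of radius $O(\rho^{2d+1})$.
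\end{proof}

It remains to choose the coefficients of $u$. Put
\[
A:=(|E|+1)\,|\Omega+S|+1,\qquad\tau:=\sum_{|n|>\rho-D}|w_n|.
\]
We have $A=O(\rho^{2d^2+d})$ and $\tau=O(\rho^{d-k})$, so $A\tau=O(1/\rho)$ by the choice of $k$. Fix $\rho$ so large that $A\tau<1/2$ and $A\tau<\|e\|$ for all $e\in E$.

Let $u_\omega$, $\omega\in\Omega$, be independent and uniform on $\{1,\dots,A\}$, and set
\[
u:=\sum_{\omega\in\Omega}u_\omega x^\omega,\qquad y_n:=(u*w)_n=\sum_{\omega\in\Omega}u_\omega w_{n-\omega}.
\]

If $n\notin\Omega+S$, then every non-zero term of this sum has $|n-\omega|>\rho-D$. So $|y_n|\le A\tau$, and $y_n\notin E$ for every choice of $u$.

If $n\in\Omega+S$, Claim \ref{claim:cycles} lets us write $n=\omega+z$ with $\omega\in\Omega$ and $z\in Z$. Then $0<A|w_z|\le A\tau<1/2$. When all coefficients other than $u_\omega$ are fixed, the $A$ possible values of $y_n$ are therefore distinct modulo one. So the probability that $y_n\in E\cup\{0\}$ is at most $(|E|+1)/A$.

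By the choice of $A$, these probabilities sum to less than one. Hence there is $u$ with $y_n\notin E\cup\{0\}$ for all $n$ in the non-empty set $\Omega+S$. This $u$ has both of the required properties.
\end{proof}

\section{Extreme points and proof of Proposition \ref{prop:extreme}}\label{sec:extreme}
We pass to smaller and smaller faces of $\Newt(f)$ without decreasing the Mahler measure. For $\theta\in\R^d$, let $h(\theta)$ be the maximum of $\langle\theta,\cdot\rangle$ on $\supp f$, and let $f_{[\theta]}$ be the sum of the terms of $f$ at which it is attained. The Newton polytope of $f_{[\theta]}$ is a face of $\Newt(f)$.

A monomial change of variables preserves Mahler measures and vertex coefficients. So we assume throughout this section that $\ell(n)=n_d$. Then $g$ does not involve $x_d$. Moreover, the face of $\Newt(f)$ on which $n_d$ is largest has no edges and is thus a point. In other words, the coefficient of the highest power of $x_d$ in $f$ is a monomial in the other variables.

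\begin{lemma}\label{lem:face}
Let $f,g,w,\ell$ be as in Proposition \ref{prop:extreme}, and let $\theta\in\R^d$ be such that $\langle\theta,\cdot\rangle$ is bounded above on $\supp w$. Then $m(f)\le m(f_{[\theta]})$.
\end{lemma}

\begin{proof}[Proof of Proposition \ref{prop:extreme} assuming Lemma \ref{lem:face}]
Let $s$ be an extreme point of $\Sigma:=\supp w$. We use induction on the dimension of the affine hull of $\Sigma$.

If $\Sigma=\{s\}$, then $g=w_sx^sf$. So $\ell$ is constant on $\supp f$, and $\Newt(f)$ has no edges. Thus $f$ has a single term and the conclusion is clear.

Otherwise, $s$ is not in the relative interior of $\conv(\Sigma)$. Hence there is $\theta\in\R^d$ such that $\langle\theta,\cdot\rangle$ is non-constant on $\Sigma$ and attains its maximum on $\Sigma$ at $s$. Let $w'$ be the restriction of $w$ to the hyperplane $\langle\theta,n\rangle=\langle\theta,s\rangle$, and let $g'$ be the restriction of $g$ to the hyperplane $\langle\theta,n\rangle=\langle\theta,s\rangle+h(\theta)$. Comparing coefficients on the latter in $f*w=g$ gives
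\[
f_{[\theta]}*w'=g'.
\]
We have $g'\ne0$, because $w'\ne0$ is summable and $f_{[\theta]}$ is non-zero almost everywhere on $\Sb^d$.

The triple $f_{[\theta]},g',w'$ satisfies the hypotheses of the proposition with the same $\ell$. The point $s$ is extreme in $\supp w'$, and the affine hull of this set has smaller dimension. By induction, $m(f_{[\theta]})=\log|f_\kappa|$ for a vertex $\kappa$ of $\Newt(f_{[\theta]})$, which is also a vertex of $\Newt(f)$. Lemma \ref{lem:face} gives $m(f)\le\log|f_\kappa|$, and \eqref{eq:vertex} gives the reverse inequality.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:face}]
For $\zeta\in\Sb^d$ and $\sigma\in\C$, put
\[
F_\zeta(\sigma):=\sum_nf_n\zeta^ne^{\sigma\langle\theta,n\rangle},
\]
and define $G_\zeta$ and $W_\zeta$ in the same way from $g$ and $w$. The series for $W_\zeta$ converges absolutely when $\operatorname{Re}\sigma\ge0$, by the assumption on $\theta$, and there $F_\zeta W_\zeta=G_\zeta$. So every zero of $F_\zeta$ with $\operatorname{Re}\sigma>0$ is a zero of $G_\zeta$.

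We show that for almost every $\zeta$ there are no such zeros. Fix $\zeta_1,\dots,\zeta_{d-1}$ outside the null set on which $g$ vanishes. The entire function $G_\zeta$ does not depend on $\zeta_d$ and is non-zero at $0$. It therefore has only countably many zeros. At each such zero $\sigma$, the value $F_\zeta(\sigma)$ is a Laurent polynomial in $\zeta_d$. Its top coefficient comes from a single term of $f$ and is non-zero, so it vanishes for only finitely many $\zeta_d$. Thus only countably many $\zeta_d$ are exceptional, and Fubini's theorem applies.

For almost every $\zeta$, the function $\log|F_\zeta|$ is now harmonic on the half-plane $\operatorname{Re}\sigma>0$. These functions are bounded above on compact sets, uniformly in $\zeta$. We may therefore integrate the mean value property over $\zeta$, and we find that the continuous function
\[
\sigma\mapsto\int_{\Sb^d}\log|F_\zeta(\sigma)|\,d\zeta=N_f\big((\operatorname{Re}\sigma)\,\theta\big)
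\]
is harmonic there. It depends only on $\operatorname{Re}\sigma$. Hence $t\mapsto N_f(t\theta)$ is affine for $t>0$, and for $t\ge0$ by continuity.

Consider the polynomials
\[
f^{(t)}:=\sum_nf_ne^{t(\langle\theta,n\rangle-h(\theta))}x^n,\qquad t\ge0.
\]
Their logarithmic Mahler measure $m(f^{(t)})=N_f(t\theta)-th(\theta)$ is affine in $t$. It is at most $\log\|f\|_1$. By \eqref{eq:vertex}, it is at least $\log|f_\kappa|$ for any vertex $\kappa$ of $\Newt(f_{[\theta]})$. Being bounded, it is constant, and so equal to $m(f)$.

As $t\to\infty$, the functions $f^{(t)}$ converge uniformly to $f_{[\theta]}$ on $\Sb^d$. Their logarithms are uniformly bounded above, so Fatou's lemma gives
\[
m(f)=\limsup_{t\to\infty}m(f^{(t)})\le m(f_{[\theta]}).\qedhere
\]
\end{proof}

\section{Unbounded digits and proof of Theorem \ref{thm:tails}}\label{sec:tails}
Both parts come from the Denjoy--Carleman theorem. For a positive log-convex sequence $(L_k)$ with $L_0=1$, let $C\{L_k\}$ be the class of smooth functions $b:\R\to\C$ with $\|b^{(k)}\|_\infty\le C^{k+1}L_k$ for some $C$ and all $k$.

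\begin{theorem}[\cite{rudin}, Theorems 19.10 and 19.11]\label{thm:dc}
If $\sum_{k\ge1} L_k^{-1/k}=\infty$, then no non-zero function in $C\{L_k\}$ vanishes to infinite order at a point. If the sum converges, $C\{L_k\}$ contains a non-zero function of compact support.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{thm:tails}]
For the first part, it is enough by Theorem \ref{thm:general} to show that $E_\nu$ is finite. This is clear if $\nu$ is the point mass at $0$. Otherwise the moments $L_k:=\EE|\xi_0|^k$ are positive and log-convex, and $\widehat\nu\in C\{L_k\}$. If $E_\nu$ were infinite, it would have an accumulation point, at which $\widehat\nu$ would vanish to infinite order. This contradicts Theorem \ref{thm:dc}, since $\widehat\nu(0)=1$.

For the second part, put $\delta:=1/\|f\|_1$. The assumption on $M(f)$ excludes $f=\pm x^n$, so $\delta\le1/2$. By Theorem \ref{thm:dc} and an affine change of variable, there is a non-zero $b\in C\{L_k\}$ supported in $(-\delta/2,\delta/2)$. We regard it as a function on $\T$, normalise it by $\|b\|_2=1$, and define
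\[
\nu(j):=|\widehat b(j)|^2,\qquad j\in\Z.
\]
This is a probability measure. By Cauchy--Schwarz and Parseval,
\[
\sum_j|j|^k\nu(j)\le\Big(\sum_j|j|^{2k}|\widehat b(j)|^2\Big)^{1/2}=(2\pi)^{-k}\|b^{(k)}\|_2\le C^{k+1}L_k.
\]
Moreover, $\widehat\nu(t)=\int_\T b(s+t)\overline{b(s)}\,ds$ vanishes whenever $\|t\|\ge\delta$. By Lemma \ref{lem:gap}, the sequence $g/f$ meets $E_\nu$ for every $g\in J\setminus(f)$. So $\mu_\nu$ is Haar measure by Theorem \ref{thm:vanish}.
\end{proof}

\section{Proof of Theorem \ref{thm:groups}}\label{sec:groups}
Let $f$, $w$ and $P$ be as in the theorem, and put $G:=P\cap P^{-1}$. All terms of the series \eqref{eq:lopsided} are non-negative. Hence $fw=wf=1$ and $\supp w=P$. We use the following formula of Hayes.

\begin{theorem}[\cite{hayesmax}, Section 3; \cite{hayes}, Section 2]\label{thm:hayes}
Let $\nu$ be a finitely supported probability measure on $\Z$ of mean zero. The measure $\mu_\nu$ is supported on $X_f$, and its Fourier coefficient at $u\in\Z\Gamma$ is the absolutely convergent product $\prod_{n\in\Gamma}\widehat\nu((uw)_n)$.
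\end{theorem}

Thus $\mu_\nu$ is Haar measure if and only if $uw$ meets $E_\nu$ for every $u\in\Z\Gamma\setminus\Z\Gamma f$.

\begin{proof}[Proof of Theorem \ref{thm:groups}]
Suppose that $G$ is infinite, and let $\nu$ be finitely supported of mean zero. As $GP=P$, Lemma \ref{lem:two} applies with $E=E_\nu$. It gives $h\in G$ such that $(1+h)w$ misses $E_\nu$ and is not integer-valued. The second property shows that $1+h\notin\Z\Gamma f$. So $\mu_\nu$ is not Haar measure.

Now suppose that $G$ is finite. We adapt the minimal-element argument of \cite{hayes} and \cite{ls}. If $a,b\in P$ and $ab\in G$, then $a,b\in G$. Restricting $wf=1$ to $G$ therefore shows that $w|_G$ is the inverse of $f|_G$ in the finite-dimensional algebra $\R G$. Since $f|_G$ has integer coefficients, there is an integer $q\ge1$ with $q\,w|_G\in\Z G$. Let $\nu$ be the law of the difference of two independent uniform elements of $\{0,\dots,q-1\}$. It has mean zero, and $\widehat\nu$ vanishes on $q^{-1}\Z\setminus\Z$.

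Let $u\in\Z\Gamma\setminus\Z\Gamma f$. Write $uw=c+y$, where $c\in\Z\Gamma$ and $|y_n|\le1/2$ for all $n$. Then $y=vw$ with $v:=u-cf\ne0$. Define a preorder on $\Gamma$ by $n'\preceq n$ if $n\in n'P$. As $\supp v$ is finite, it contains a point $n$ such that every $n'\in\supp v$ with $n'\preceq n$ lies in $nG$. Only such $n'$ contribute to the values of $vw$ on $nG$, so
\[
y|_{nG}=(v|_{nG})\,(w|_G).
\]
The right-hand side takes values in $q^{-1}\Z$, and it is non-zero because $w|_G$ is invertible. Since $|y|\le1/2$, some coordinate of $y$ lies in $q^{-1}\Z\setminus\Z$. Hence $uw$ meets $E_\nu$, and $\mu_\nu$ is Haar measure.
\end{proof}

\end{document}
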